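\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\HH}{\mathcal H}
\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\vac}{|0\rangle}
\newcommand{\cov}{\langle 0|}
\newcommand{\bl}{\boldsymbol\lambda}
\newcommand{\br}{\boldsymbol\rho}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Centres of Hecke algebras]{On bases of centres of Iwahori--Hecke algebras of finite Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

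\begin{abstract}
Francis and Jones used permutation characters to write the norm basis for the centre of the Hecke algebra of $S_n$ in terms of the minimal basis. We construct a norm basis for every finite Coxeter group, allowing unequal parameters, and find the exact range of their formula. It extends to the classes containing a Coxeter element of a parabolic subgroup, and fails for every other class.

We then give explicit non-recursive expressions for all the coefficients in the remaining infinite families $B_n$, $D_n$ and $I_2(m)$. The main ingredient is a family of integral cuspidal central elements in type $B$, obtained from a gauge transformation of free fermions.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

The centre of the Iwahori--Hecke algebra of a finite Coxeter group $W$ has an integral basis $\{\Gamma_C\}$ deforming the class sums, known as the minimal basis \cite{GR97,Fr99}. For $W=S_n$, Jones \cite{Jo90} built a second basis $\{b_\alpha\}$ out of relative norms, and Francis and Jones \cite{FJ05} proved that
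\begin{equation}\label{eq:FJ}
b_\alpha=\sum_{\lambda\vdash n}(1_{S_\lambda})^{S_n}(w_\alpha)\,\xi^{l_\lambda-l_\alpha}\,\Gamma_\lambda .
\end{equation}
Here $w_\alpha$ is a shortest element of cycle type $\alpha$, its length is $l_\alpha$, and $\xi$ is the parameter of the algebra.

Lascoux \cite{La06} reproved \eqref{eq:FJ} and treated further families of norms. Wan and Wang \cite{WW15} settled type $A$ by identifying the norm with multiplication of symmetric functions. For other Weyl groups, Trinh and Williams \cite{TW26} have expanded the norms of $1$ and of the squared longest element of a parabolic subalgebra in irreducible characters, and the coefficients of the norm of $1$ from the trivial subgroup are the trace polynomials studied by Lusztig \cite{Lu21}. We know of no earlier formula for the matrix from a basis of norms to the minimal basis outside type $A$.

The difficulty is that the classes of $S_n$ are all \emph{of Coxeter type}: each contains a Coxeter element of a parabolic subgroup. We attach a norm $b_C$ to every class $C$ of every $W$, and show that these norms form a basis once $|W|$ is inverted (Theorem \ref{thm:basis}). Theorem \ref{thm:cox} says that the analogue of \eqref{eq:FJ} gives the coefficients of $\Gamma_E$ when $E$ is of Coxeter type, and that it fails for every other $E$.

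Our main result gives the formula that replaces \eqref{eq:FJ} in type $B$. Let $\theta$ and $\xi=v-v^{-1}$ be the two parameters. For a partition $\nu$ with $\#\nu$ parts, put
\begin{equation}\label{eq:Psi}
\Psi_\nu(z_1,\dots,z_r)=\sum_{\sigma,M}\sgn(\sigma)\,\theta^{\,r-2|M|-\#\nu}\;
m_\nu(z_i: i\notin M\cup\sigma M)\prod_{i=1}^r\frac{\xi z_i}{vz_i-v^{-1}z_{\sigma(i)}} .
\end{equation}
The sum is over $\sigma\in S_r$ and $M\subseteq\{1,\dots,r\}$ with $M\cap\sigma M=\emptyset$ and $r-2|M|\ge\#\nu$. The fractions are expanded in powers of $z_j/z_i$ with $j>i$. In Section \ref{sec:cusp} we define central elements $\eta^-_\nu$ which play the part of Jones's elements $\eta_\alpha$ for negative cycles. The norms $\beta_{\alpha,\nu}$ of the products $\eta^-_\nu\eta_\alpha$ form a basis for the centre.

\medskip
\noindent\textbf{Theorem \ref{thm:main}.} \emph{Let $\Gamma_{\lambda,\mu}$ be the class element of $B_n$ with positive cycles $\lambda$ and negative cycles $\mu=(\mu_1,\dots,\mu_r)$. Its coefficient in $\beta_{\alpha,\nu}$ is}
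\[
\xi^{\#\alpha+\#\nu-\#\lambda-\#\mu}\sum_{\substack{\gamma\in\mathbb N^r\\ |\gamma|=|\alpha|-|\lambda|}}
(1_{S_\lambda\times B_\gamma})^{B_{|\alpha|}}(w_\alpha)\;[z^{\mu-\gamma}]\,\Psi_\nu(z_1,\dots,z_r).
\]

\medskip
The norms $b_C$ are obtained from the $\beta_{\alpha,\nu}$ by an explicit unitriangular change (Corollary \ref{cor:canonical}). Types $D_n$ and $I_2(m)$ are settled in Theorems \ref{thm:D} and \ref{thm:dihedral}, so the whole transition matrix is explicit in every infinite family. For the six exceptional groups we obtain no closed formula for the coefficients of classes not of Coxeter type; see the end of Section \ref{sec:main}.

Several of our tools come from earlier work. The use of Mackey's formula follows \cite{Jo90}, and traces induced from cuspidal ones appear for infinite groups in \cite{CH14,HS26}. The walks of Section \ref{sec:cox} are a parabolic form of Deodhar's distinguished subexpressions, and Lemma \ref{lem:walk} extends a computation in \cite[\S3]{La06}. Lemma \ref{lem:char} restates known character formulas \cite{Ra91,HR96,Pf97}. Vertex operators are applied to type $A$ characters in \cite{JL21}, and related actions on cocentres are constructed in \cite{MS21}. The companion matrix in Section \ref{sec:cusp} is the normal form of the difference Drinfeld--Sokolov reduction \cite{FRS98}. Its use to produce integral central elements appears to be new.

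Section \ref{sec:defs} fixes notation. Sections \ref{sec:bases} and \ref{sec:cox} treat an arbitrary finite Coxeter group. Section \ref{sec:fock} translates the characters of type $B$ into free fermions, and Section \ref{sec:cusp} constructs the $\eta^-_\nu$. The coefficient formulas are proved in Section \ref{sec:main} and illustrated in Section \ref{sec:examples}.

\section{Definitions and notation}\label{sec:defs}

\subsection{Partitions}
A partition $\lambda$ has size $|\lambda|$ and $\#\lambda$ parts, and $\trianglelefteq$ is the dominance order. We write $p_\lambda$, $m_\lambda$ and $\mathsf s_\lambda$ for the power sum, monomial and Schur functions in the ring $\Lambda$ of symmetric functions. The coefficient of $z_1^{a_1}z_2^{a_2}\cdots$ in $f$ is $[z^a]f$. The set $\mathbb N$ contains $0$.

\subsection{Coxeter groups}
Let $(W,S)$ be a finite Coxeter system with longest element $w_0$. For $J,K\subseteq S$, let $\D_J$ and $\D_{JK}$ be the sets of shortest representatives of the cosets $W_Jd$ and the double cosets $W_JdW_K$. The \emph{support} of $w$ is the set of letters in a reduced word for $w$. An element is \emph{minimal} if it is shortest in its conjugacy class. A class is \emph{cuspidal} if it meets no $W_J$ with $J\ne S$. We use the following facts from \cite[\S\S2.1, 3.1, 3.2]{GP00}.
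\begin{enumerate}
\item[(W1)] If $d\in\D_{JK}$, then $W_J\cap dW_Kd^{-1}$ is generated by $J\cap dKd^{-1}$.
\item[(W2)] Every element can be carried to a minimal one by steps $w\mapsto sws$ ($s\in S$) that do not increase length. In particular, a minimal element of $W_J$ is minimal in $W$.
\item[(W3)] A minimal element with support $J$ lies in a cuspidal class of $W_J$. A cuspidal class of $W_J$ is the whole intersection of $W_J$ with a class of $W$.
\item[(W4)] The Coxeter elements of $W_J$, that is, the products of the elements of $J$ in some order, are minimal and lie in a single cuspidal class of $W_J$. If $W_J$ is a product of symmetric groups, this is its only cuspidal class.
\end{enumerate}
Fix a minimal element $w_C$ in each class $C$, with length $l_C$. Its support $J$ is called the support of $C$, and $|J|$ is the codimension of the fixed space of $w_C$. The class $C$ is of Coxeter type exactly when $l_C=|J|$, that is, when a reduced word for $w_C$ has no repeated letter.

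\begin{lem}\label{lem:perm}
Let $w$ lie in a cuspidal class of $W_J$. If $w\in xW_Kx^{-1}$ then $W_J\subseteq xW_Kx^{-1}$. Moreover
\[(1_{W_K})^W(w)=\bigl|\{d\in\D_{JK}: d^{-1}Jd\subseteq K\}\bigr|.\]
\end{lem}
\begin{proof}
Write $x\in ydW_K$ with $y\in W_J$ and $d\in\D_{JK}$. If $w\in xW_Kx^{-1}$, then $y^{-1}wy\in W_{J\cap dKd^{-1}}$ by (W1). Hence $J\subseteq dKd^{-1}$, and $xW_K=W_JdW_K=dW_K$. Conversely, each such $d$ gives a coset $dW_K$ fixed by $w$.
\end{proof}

\subsection{The Hecke algebra}
Take indeterminates $\xi_s$ ($s\in S$), with $\xi_s=\xi_t$ whenever $s$ and $t$ are conjugate, and put $R=\Z[\xi_s:s\in S]$. The Hecke algebra $\HH=\HH(W)$ has $R$-basis $\{T_w\}$, and its generators $T_s$ satisfy the braid relations and $T_s^2=1+\xi_sT_s$. The subalgebra belonging to $W_J$ is $\HH_J$. For a reduced word $w=a_1\cdots a_l$ we put $\xi_w=\xi_{a_1}\cdots\xi_{a_l}$.

Let $\langle\ ,\ \rangle$ be the bilinear form for which the $T_w$ are orthonormal. Left and right multiplication by $T_s$ are self-adjoint. Hence $\zeta$ is central if and only if $\langle\zeta,\cdot\rangle$ is a trace function, and we identify $\zeta$ with this trace. A central element is \emph{cuspidal} if it is orthogonal to $\HH_J$ for all $J\neq S$.

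Over a splitting field the irreducible characters of $\HH$ span the traces. They correspond to the irreducible characters of $W$, compatibly with parabolic induction and restriction, and they satisfy Mackey's formula \cite[\S9.1]{GP00}.

\subsection{Types $B$ and $D$}\label{sub:BD}
The group $B_n$ of signed permutations has generators $s_0,\dots,s_{n-1}$, where $s_0$ is a sign change. Write $T_i=T_{s_i}$, $\theta=\xi_{s_0}$, and $\xi=\xi_{s_i}$ for $i>0$. Put $L_{m+1}=T_m\cdots T_1T_0T_1\cdots T_m$. We embed $R$ in $\K=\mathbb Q(v,Q)$ by $\xi=v-v^{-1}$ and $\theta=Q-Q^{-1}$, and put $u_1=Q$, $u_2=-Q^{-1}$.

A class of $B_n$ is labelled $(\lambda,\mu)$, where $\lambda$ and $\mu$ list the lengths of the positive and negative cycles. A minimal element $w_{\lambda,\mu}$ is described in \cite[\S3.4]{GP00}. Cut $\{1,\dots,n\}$ into consecutive blocks of sizes $\mu_r,\dots,\mu_1,\lambda_1,\dots,\lambda_l$. Then $T_{w_{\lambda,\mu}}$ is the product, over the blocks $\{m+1,\dots,m+d\}$, of
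\[L_{m+1}T_{m+1}\cdots T_{m+d-1}\quad\text{(first $r$ blocks)},\qquad T_{m+1}\cdots T_{m+d-1}\quad\text{(other blocks)}.\]
The support generates $B_{|\mu|}\times S_\lambda$. The class is cuspidal when $\lambda=\emptyset$, and of Coxeter type when $\#\mu\le1$. For $\gamma\in\mathbb N^r$ we write $B_\gamma=B_{\gamma_1}\times\dots\times B_{\gamma_r}$.

The subgroup $D_n$ is generated by $s_0s_1s_0,s_1,\dots,s_{n-1}$. When $\theta=0$ we have $T_0T_w=T_{s_0w}$ and $T_wT_0=T_{ws_0}$, and the $T_w$ with $w\in D_n$ form the standard basis of $\HH(D_n)$. The classes of $B_n$ inside $D_n$ are those with $\#\mu$ even, and $w_{\lambda,\mu}$ remains minimal in $D_n$. Such a class is a single class of $D_n$, unless $\mu=\emptyset$ and all parts of $\lambda$ are even. In that case it \emph{splits} into two classes, represented by $w_{\lambda,\emptyset}$ and $s_0w_{\lambda,\emptyset}s_0$. See \cite[\S\S3.4, 10.4]{GP00}.

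\section{Bases for the centre of the Hecke algebra}\label{sec:bases}

Here we recall the minimal basis and construct a norm basis for an arbitrary finite Coxeter group.

\subsection{The minimal basis}

\begin{thm}[{\cite{GR97,Fr99}, \cite[\S8.2]{GP00}}]\label{thm:GR}
For each class $C$ there is a unique central element $\Gamma_C$ such that, for minimal $w$, the coefficient $\langle\Gamma_C,T_w\rangle$ is $1$ if $w\in C$ and $0$ otherwise. Its coefficients lie in $\mathbb N[\xi_s:s\in S]$. Every central element satisfies $\zeta=\sum_E\langle\zeta,T_{w_E}\rangle\Gamma_E$, and this remains true after specializing the parameters.
\end{thm}

If $C$ is cuspidal then so is $\Gamma_C$. Indeed, for $J\ne S$ its restriction to $\HH_J$ is a trace which vanishes on the minimal elements of $W_J$, by (W2).

\subsection{The norm basis}
The \emph{relative norm} is $\N_{W,W_J}(\zeta)=\sum_{d\in\D_J}T_{d^{-1}}\zeta T_d$. It is transitive in chains of parabolic subgroups. If $d^{-1}Jd\subseteq S$, let $\zeta\mapsto\zeta^d$ be the isomorphism $\HH_J\to\HH_{d^{-1}Jd}$ sending $T_s$ to $T_{d^{-1}sd}$.

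\begin{lem}\label{lem:ind}
Let $\zeta\in Z(\HH_J)$ and $h\in\HH$. For $d\in\D_J$ write $T_dh=\sum_{d'\in\D_J}h_{dd'}T_{d'}$ with $h_{dd'}\in\HH_J$. Then
\begin{equation}\label{eq:diag}
\langle\N_{W,W_J}(\zeta),h\rangle=\sum_{d\in\D_J}\langle\zeta,h_{dd}\rangle ,
\end{equation}
and $\N_{W,W_J}(\zeta)$ is the trace induced from $\zeta$. If $\zeta$ is cuspidal and $h\in\HH_K$, then
\begin{equation}\label{eq:mackey}
\langle\N_{W,W_J}(\zeta),h\rangle=\sum_{\substack{d\in\D_{JK}\\ d^{-1}Jd\subseteq K}}\langle\N_{W_K,d^{-1}W_Jd}(\zeta^d),h\rangle .
\end{equation}
\end{lem}
\begin{proof}
We have $\langle T_{d^{-1}}\zeta T_d,h\rangle=\langle\zeta T_d,T_dh\rangle=\langle\zeta,h_{dd}\rangle$, which gives \eqref{eq:diag}. If $\zeta$ is the character of a right module $V$, the right side of \eqref{eq:diag} is the character of $V\otimes_{\HH_J}\HH$. So Mackey's formula holds for norms, by linearity. Its term at $d$ involves the restriction of $\zeta$ to $\HH_{J\cap dKd^{-1}}$. For cuspidal $\zeta$ this vanishes unless $d^{-1}Jd\subseteq K$.
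\end{proof}

\begin{defn}
Let $C$ have support $J$, and let $\Gamma^J_C\in Z(\HH_J)$ be the class element of the cuspidal class $C\cap W_J$. Put $b_C=\N_{W,W_J}(\Gamma^J_C)$.
\end{defn}

In type $A$ the element $\Gamma^J_C$ is Jones's $\eta_\alpha$ \cite{FJ05}, so that $b_C=b_\alpha$.

\begin{thm}\label{thm:basis}
The $b_C$ form a basis for the centre of $\HH$ over $R[1/|W|]$. Their coefficients in the minimal basis lie in $\mathbb N[\xi_s:s\in S]$.
\end{thm}
\begin{proof}
Positivity holds because the $\Gamma^J_C$ and the structure constants of $\HH$ are positive. Let $C$ and $E$ have supports $J$ and $K$. By \eqref{eq:mackey}, $\langle b_C,T_{w_E}\rangle=0$ if $|K|<|J|$. If $|K|=|J|$, each $(\Gamma^J_C)^d$ occurring in \eqref{eq:mackey} is the class element of $C\cap W_K$, by (W3). So the coefficient is zero unless $E=C$, and then it is $[N_W(W_J):W_J]$ by Lemma \ref{lem:perm}. The transition matrix is therefore triangular, with diagonal entries dividing $|W|$.
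\end{proof}

\section{The coefficient of a class of Coxeter type}\label{sec:cox}

In this section we decide how much of \eqref{eq:FJ} holds for general $W$.

By Deodhar's lemma \cite[\S2.1]{GP00}, for $d\in\D_J$ and $s\in S$ we have
\begin{equation}\label{eq:deodhar}
T_dT_s=\begin{cases}
T_{s'}T_d&\text{if $ds=s'd$ with $s'\in J$},\\
T_{ds}&\text{if $ds\in\D_J$ and $ds>d$},\\
T_{ds}+\xi_sT_d&\text{if $ds\in\D_J$ and $ds<d$}.
\end{cases}
\end{equation}
Thus for $h=T_{a_1}\cdots T_{a_l}$ the entry $h_{dd}$ is a sum over closed \emph{walks} in $\D_J$ based at $d$. At each letter a walk either \emph{moves}, with weight $1$, or \emph{stays}, with weight $T_{s'}$ or $\xi_s$. Let $d_0$ be the longest element of $\D_J$, and put $J^*=d_0^{-1}Jd_0$, a subset of $S$.

\begin{lem}\label{lem:walk}
Suppose that every element of $S$ occurs in the word $a_1\cdots a_l$. Then there is exactly one walk without moves, and its weight is
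\[\prod_{a_i\notin J^*}\xi_{a_i}\prod_{a_i\in J^*}T_{d_0a_id_0^{-1}} .\]
If no letter is repeated, there is no other closed walk.
\end{lem}
\begin{proof}
A walk can stay at $d$ throughout if and only if the second case of \eqref{eq:deodhar} never occurs at $d$. This holds only for $d=d_0$, where the first case occurs exactly for $s\in J^*$.

Now suppose that no letter is repeated, and that a closed walk based at $d$ moves at a nonempty set $L$ of letters. The product of these letters is a Coxeter element of $W_L$ lying in $d^{-1}W_Jd$. By (W4) and Lemma \ref{lem:perm}, $L\subseteq d^{-1}W_Jd$. But the letter of the first move does not fix $W_Jd$, a contradiction.
\end{proof}

\begin{thm}\label{thm:cox}
Let $C$ and $E$ be classes with supports $J$ and $K$. Let $c(C,E)$ be the coefficient of $\Gamma_E$ in $b_C$, and put
\[c_0(C,E)=(1_{W_K})^W(w_C)\;\xi_{w_E}/\xi_{w_C}.\]
\begin{enumerate}
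\item Suppose $E$ is of Coxeter type. Then $c(C,E)=c_0(C,E)$ if $C$ is of Coxeter type, and $c(C,E)=0$ otherwise.
\item Suppose $W_J$ is a product of symmetric groups. Then for every $E$, the polynomial $c(C,E)-c_0(C,E)$ has total degree less than $l_E-l_C$.
\item If $E$ is not of Coxeter type, then $c(\{1\},E)$ is not homogeneous.
\end{enumerate}
In particular, $c=c_0$ identically if and only if $W$ is a product of symmetric groups.
\end{thm}
\begin{proof}
For (1) and (2), equation \eqref{eq:mackey} and Lemma \ref{lem:perm} reduce us to the case $K=S$. We apply \eqref{eq:diag} to a reduced word for $w_E$.

(1) By Lemma \ref{lem:walk}, $c(C,E)=(\xi_{w_E}/\xi_y)\langle\Gamma^J_C,T_y\rangle$ for some Coxeter element $y$ of $W_J$. The last factor is $1$ if $C$ is of Coxeter type and $0$ otherwise.

(2) We claim that for $t_1,\dots,t_p\in J$, the polynomial $\langle\Gamma^J_C,T_{t_1}\cdots T_{t_p}\rangle$ has degree at most $p-|J|$. We claim also that if every element of $J$ occurs among the $t_i$, its component of that degree is $\xi_{t_1}\cdots\xi_{t_p}/\xi_{w_C}$.

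If the word is reduced and represents a minimal element, both claims follow from (W3) and (W4). Otherwise, by (W2) and Tits's solution of the word problem, braid moves and cyclic rotations lead to a word with two equal adjacent letters. These operations preserve the trace, the set of letters and the monomial $\prod\xi_{t_i}$. The claims now follow from $T_t^2=\xi_tT_t+1$, by induction on $p$.

Consequently the walk without moves contributes $\xi_{w_E}/\xi_{w_C}$ plus lower terms. Any other closed walk has at least two moves, and so contributes in degree at most $l_E-2-|J|$. As $l_C=|J|$, this proves (2).

(3) Here $J=\emptyset$, so all weights are monomials and nothing cancels. The walk that stays at $w_0$ has degree $l_E$. Choose two consecutive occurrences of a repeated letter $s$. The walk from $w_0$ that moves at just these two places is allowed, since every $t\neq s$ is a descent of $w_0s$. It has degree $l_E-2$.

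Finally, in a product of symmetric groups every class is of Coxeter type. Any other $W$ has a parabolic subgroup of type $I_2(m)$ with $m\ge4$, or of type $D_4$. The element $(st)^2$ of the former, and the longest element of the latter, are minimal and have a repeated letter. So (3) applies.
\end{proof}

\section{Characters of type $B$ and free fermions}\label{sec:fock}

We now express the minimal elements of $B_n$, and the norm, by operators on a Fock space. The standard facts about this space, including Wick's theorem, may be found in \cite{MJD00}.

\subsection{The Fock space}
Take operators $\psi_{a,m}$ and $\psi^*_{a,m}$, for $a\in\{1,2\}$ and $m\in\Z+\frac12$, which anticommute except that $\psi_{a,m}\psi^*_{a,m}+\psi^*_{a,m}\psi_{a,m}=1$. The Fock space $\F$ over $\K$ is generated by a vector $\vac$ killed by $\psi_{a,m}$ for $m<0$ and by $\psi^*_{a,m}$ for $m>0$. It is graded by $\deg\psi_{a,m}=m=-\deg\psi^*_{a,m}$. All its degrees are non-negative, and $\vac$ spans degree $0$. Let $\cov$ be the coefficient of $\vac$.

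The subspace on which both charges vanish is $\Lambda\otimes\Lambda$, with basis $|\br\rangle=\mathsf s_{\rho^1}\otimes\mathsf s_{\rho^2}$. For $d>0$, the operator $\psi_{a,m+d}\psi^*_{a,m}$ adds to $\rho^a$ the border strip with contents $m+\frac12,\dots,m+d-\frac12$, with sign $(-1)^{\text{rows}-1}$. It gives $0$ if no such strip can be added. For $k\ne0$ put
\[I^{ab}_k=\sum_m\psi_{a,m-k}\psi^*_{b,m},\qquad I_k=I^{11}_k+I^{22}_k .\]
For $k>0$, the operator $I_{-k}$ acts on $\Lambda\otimes\Lambda$ as multiplication by $p_k\otimes1+1\otimes p_k$, and $I_k$ acts as its adjoint. Also $[I^{ab}_j,I_{-k}]=k\delta_{jk}\delta_{ab}$ for $j,k>0$.

Let $\psi(x)$ be the row vector with entries $\sum_m\psi_{a,m}x^m$, and $\psi^*(y)$ the column vector with entries $\sum_m\psi^*_{a,m}y^{-m}$. For a $2\times2$ matrix $G$ the normally ordered product is given by
\begin{equation}\label{eq:normal}
\psi(x)G\psi^*(y)={:}\psi(x)G\psi^*(y){:}+\tr(G)\frac{\sqrt{xy}}{x-y},
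\end{equation}
with the fraction expanded in powers of $y/x$. Each matrix coefficient of the normally ordered product is a finite sum of monomials. So for any power series $g(z)$ of $2\times 2$ matrices over a commutative $\K$-algebra we may define
\[A_g(z)=\tr g(z)+\xi\,{:}\psi(vz)\,g(z)\,\psi^*(v^{-1}z){:}\,.\]
With $U=\mathrm{diag}(u_1,u_2)$, put
\[A(z)=A_U(z)=\sum_{d\in\Z}A_dz^d,\qquad q(x)=\sum_{d\ge0}q_dx^d=\exp\sum_{k\ge1}\frac{v^k-v^{-k}}{k}I_{-k}x^k .\]

For a matrix series $X(z)=\sum_{k\ge1}X_kz^k$, let $I(X)=\sum_{k,a,b}(X_k)_{ab}I^{ab}_k$. This operator lowers degree, so it is locally nilpotent and kills $\vac$.

\begin{lem}\label{lem:gauge}
We have $[I(X),A_g(z)]=A_{g'}(z)$, where $g'(z)=X(vz)g(z)-g(z)X(v^{-1}z)$. Hence, with $H=\exp X$,
\[e^{I(X)}A_g(z)e^{-I(X)}=A_{g''}(z),\qquad g''(z)=H(vz)\,g(z)\,H(v^{-1}z)^{-1}.\]
\end{lem}
\begin{proof}
The anticommutation relations give $[I(X),\psi(x)]=\psi(x)X(x)$ and $[I(X),\psi^*(y)]=-X(y)\psi^*(y)$. So by \eqref{eq:normal},
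\[[I(X),{:}\psi(x)G\psi^*(y){:}]={:}\psi(x)\bigl(X(x)G-GX(y)\bigr)\psi^*(y){:}+\sqrt{xy}\,\tr\Bigl(\frac{X(x)-X(y)}{x-y}\,G\Bigr).\]
The last difference quotient is a power series, so we may put $x=vz$, $y=v^{-1}z$ and $G=g(z)$. Since $x-y=\xi z$, multiplying by $\xi$ gives the first formula. The second follows by exponentiating.
\end{proof}

Put $\tilde I_k=\xi I_k/(v^k-v^{-k})$ for $k>0$. Lemma \ref{lem:gauge} with $X=z^k\,\mathrm{Id}$, and the relation $[I_j,I_{-k}]=2k\delta_{jk}$, give
\begin{equation}\label{eq:comm}
[\tilde I_k,A(z)]=\xi z^kA(z),\qquad[\tilde I_k,q(x)]=2\xi x^kq(x).
\end{equation}

\subsection{Characters}
The irreducible characters $\chi^{\bl}$ of $\K\HH(B_n)$ are indexed by pairs of partitions $\bl=(\lambda^1,\lambda^2)$. In the seminormal representation \cite[\S10.1]{GP00}, $L_i$ acts on a standard tableau by $u_av^{2c}$ if $i$ lies in a box of content $c$ in $\lambda^a$. Define
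\[F(h)=\sum_{\bl}\chi^{\bl}(h)\,|\bl\rangle\qquad(h\in\HH(B_n)).\]
Every trace on $\HH(B_n)$ is then $\phi\circ F$ for some linear form $\phi$.

\begin{lem}\label{lem:char}
Let $h\in\HH(B_m)$ and $d\ge1$.
\begin{enumerate}
\item $F(hL_{m+1}T_{m+1}\cdots T_{m+d-1})=\xi^{-1}A_dF(h)$.
\item $F(hT_{m+1}\cdots T_{m+d-1})=\xi^{-1}q_dF(h)$, the argument being taken in $\HH(B_{m+d})$.
\item If $\zeta\in Z(\HH(B_m))$ is the trace $\phi\circ F$, then $\N_{B_{m+d},B_m\times S_d}(\zeta\eta_{(d)})$ is the trace $\phi\circ\tilde I_d\circ F$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) This is the Murnaghan--Nakayama rule of \cite{HR96,Pf97}. We include the eigenvalue argument of \cite[\S9.2]{GP00} to fix the normalization. The element $\pi=L_{m+1}T_{m+1}\cdots T_{m+d-1}$ commutes with $\HH(B_m)$. It therefore acts on the multiplicity space of $\chi^{\br}$ in $\chi^{\bl}$. There $\pi^d=L_{m+1}\cdots L_{m+d}$ acts by the scalar $\pm Q^{d_1-d_2}v^{2\Sigma}$, where $d_a=|\lambda^a/\rho^a|$ and $\Sigma$ is the sum of the contents of $\bl/\br$.

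The seminormal matrices are continuous for real $v,Q>0$. The operator $(Q^{d_1-d_2}v^{2\Sigma})^{-1/d}\pi$ has order dividing $2d$, so its trace is constant. At $v=Q=1$, $\pi$ is a negative $d$-cycle. By the classical rule for the group $B_n$, this constant is $0$ unless $\bl/\br$ is a border strip in a single component $\lambda^a$, and then it is $(-1)^{a-1}(-1)^{\text{rows}-1}$. In that case $\pi$ has trace $(-1)^{\text{rows}-1}u_av^{2\Sigma/d}$. A strip with contents $j+\frac12,\dots,j+d-\frac12$ has $2\Sigma/d=2j+d$. Since
\[\xi^{-1}A_d=\sum_{a,j}u_av^{2j+d}\psi_{a,j+d}\psi^*_{a,j},\]
part (1) follows.

(2) As for the groups, inducing $\chi^{\br}\otimes\chi^\gamma$ from $B_m\times S_d$ corresponds to multiplying $|\br\rangle$ by the coproduct of $\mathsf s_\gamma$. Ram's formula \cite{Ra91} states that, for $\delta\vdash d$,
\[\sum_{\gamma\vdash d}\chi^\gamma(T_{w_\delta})\,\mathsf s_\gamma=\prod_i\Bigl(\xi^{-1}[x^{\delta_i}]\exp\sum_{k\ge1}\frac{v^k-v^{-k}}{k}p_kx^k\Bigr).\]
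Take $\delta=(d)$ and use Frobenius reciprocity.

(3) By the same formula, the virtual character of $\HH(S_d)$ corresponding to $p_d$ takes the value $(v^d-v^{-d})/\xi$ on $T_{w_{(d)}}$, and vanishes on the other $T_{w_\delta}$. It therefore equals $\xi^{-1}(v^d-v^{-d})\eta_{(d)}$. Inducing its product with $\chi^{\br}$ gives the trace whose value at $h'$ is the coefficient of $|\br\rangle$ in $I_dF(h')$. Now apply Lemma \ref{lem:ind}.
\end{proof}

For $l=\#\lambda$ and $r=\#\mu$, parts (1) and (2) give
\begin{equation}\label{eq:frob}
F(T_{w_{\lambda,\mu}})=\xi^{-l-r}\,[x^\lambda z^\mu]\;q(x_1)\cdots q(x_l)\,A(z_1)\cdots A(z_r)\vac .
\end{equation}

\section{Cuspidal central elements in type $B$}\label{sec:cusp}

Taking a norm lowers the indices of the operators $A_d$ in \eqref{eq:frob}, by \eqref{eq:comm}, and these operators do not commute. We therefore need cuspidal traces whose values are known on \emph{all} words in the $A_d$. This section provides an integral basis of such traces.

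Write $\kappa_{ij}=\xi z_i/(vz_i-v^{-1}z_j)$ for the factors in \eqref{eq:Psi}. Then $\kappa_{ii}=1$, and for $i<j$,
\begin{equation}\label{eq:kappa}
\kappa_{ij}=\xi\sum_{k\ge0}v^{-2k-1}(z_j/z_i)^k,\qquad\kappa_{ji}=-\xi\sum_{k\ge1}v^{2k-1}(z_j/z_i)^k .
\end{equation}
For partitions $\nu$ and $\mu$ of the same size, define
\[e_{\nu\mu}=\xi^{\#\nu-\#\mu}\,[z^\mu]\,\Psi_\nu(z_1,\dots,z_{\#\mu}).\]

\begin{lem}\label{lem:tri}
The $e_{\nu\mu}$ lie in $\Z[\xi,\theta]$. We have $e_{\nu\nu}=1$. If $\mu\neq\nu$, then $e_{\nu\mu}$ is divisible by $\xi$, and it vanishes unless $\mu\triangleleft\nu$.
\end{lem}
\begin{proof}
Let $r=\#\mu$. By \eqref{eq:kappa}, $\prod_i\kappa_{i,\sigma(i)}$ is a power series in the $z_j/z_i$ with $j>i$. It has no constant term unless $\sigma=1$, in which case $M=\emptyset$. Every exponent of $m_\nu$ is dominated by $\nu$. Hence $e_{\nu\mu}\ne0$ forces $\mu\trianglelefteq\nu$, and $e_{\nu\nu}=1$.

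Suppose that $(\sigma,M)$ and a monomial $z^a$ of $m_\nu$ contribute to $z^\mu$. If $\sigma(i)=i$, then $z_i$ does not occur in the product of the $\kappa$'s, so $a_i=\mu_i>0$. Thus $\sigma$ has at most $\#\nu$ fixed points, and the contribution is divisible by $\xi^{r-\#\nu}$. If there are exactly $\#\nu$ fixed points, the corresponding $\mu_i$ already sum to $|\nu|=|\mu|$, so $\sigma=1$ and $\mu=\nu$. Therefore $e_{\nu\mu}\in\Z[v^{\pm1},\theta]$, and it is divisible by $\xi$ when $\mu\ne\nu$.

The substitution $v\mapsto-v^{-1}$ sends $\kappa_{ij}$ to $(z_i/z_j)\kappa_{ji}$. It thus exchanges the terms $(\sigma,M)$ and $(\sigma^{-1},\sigma M)$ of \eqref{eq:Psi}, and fixes $\Psi_\nu$. The invariants of this substitution in $\Z[v^{\pm1},\theta]$ are $\Z[\xi,\theta]$.
\end{proof}

\begin{defn}
For $\nu\vdash k$, put $\eta^-_\nu=\sum_{\mu\vdash k}e_{\nu\mu}\Gamma_{\emptyset,\mu}\in Z(\HH(B_k))$.
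\end{defn}

By Lemma \ref{lem:tri}, the $\eta^-_\nu$ form a $\Z[\xi,\theta]$-basis of the cuspidal central elements, and they specialize to the class sums. The next result is the reason for this choice.

\begin{prop}\label{prop:phi}
For each partition $\nu$ there is a linear form $\phi_\nu$ on $\F$, vanishing outside degree $|\nu|$, such that $\phi_\nu\circ I_{-k}=0$ for all $k>0$ and
\[\phi_\nu\bigl(A(z_1)\cdots A(z_r)\vac\bigr)=\Psi_\nu(z_1,\dots,z_r)\qquad\text{for all $r\ge0$}.\]
Moreover $\eta^-_\nu$ is the trace $\xi^{\#\nu}\phi_\nu\circ F$.
\end{prop}
\begin{proof}
Adjoin indeterminates $t_1,t_2,\dots$, giving $t_k$ weight $k$, and put
\[t(z)=\theta+\sum_{k\ge1}t_kz^k,\qquad g_\circ(z)=\begin{pmatrix}t(z)&1\\1&0\end{pmatrix}.\]
The eigenvalues of $g_\circ(0)$ are $u_1$ and $u_2$. So there is a conjugate $g(z)=\sum_kg_kz^k$ of $g_\circ(z)$, by a constant matrix over $\K$, with $g_0=U$.

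We first solve
\begin{equation}\label{eq:qdiff}
H(vz)\,U=g(z)\,H(v^{-1}z),\qquad H(z)=1+\sum_{k\ge1}H_kz^k .
\end{equation}
With $H_0=1$, the coefficient of $z^k$ reads
\[v^kH_kU-v^{-k}UH_k=\sum_{j=1}^kv^{j-k}g_jH_{k-j}.\]
The left side multiplies the $(a,b)$ entry of $H_k$ by $v^ku_b-v^{-k}u_a\neq0$. So there is a unique solution, and the entries of $H_k$ are polynomials of weight $k$ in the $t_j$. Since $\det g(z)=-1=\det U$, equation \eqref{eq:qdiff} gives $\det H(vz)=\det H(v^{-1}z)$. Hence $\det H=1$, and $X=\log H$ has trace zero.

Put $\Phi=\cov e^{I(X)}$, and write $\Phi=\sum_\nu t_{\nu_1}t_{\nu_2}\cdots\phi_\nu$. As $X_k$ has weight $k$ and $I^{ab}_k$ lowers degree by $k$, the form $\phi_\nu$ vanishes outside degree $|\nu|$. We have $[I(X),I_{-k}]=k\tr X_k=0$ and $\cov I_{-k}=0$. Hence $\Phi\circ I_{-k}=0$.

By Lemma \ref{lem:gauge} and \eqref{eq:qdiff}, $e^{I(X)}A(z)e^{-I(X)}=A_g(z)$. Since $e^{I(X)}$ fixes $\vac$, it follows that
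\[\Phi\bigl(A(z_1)\cdots A(z_r)\vac\bigr)=\cov A_g(z_1)\cdots A_g(z_r)\vac .\]
We evaluate the right side by Wick's theorem. For $i\ne j$, $\xi$ times the contraction of $\psi_a(vz_i)$ with $\psi_b^*(v^{-1}z_j)$ is $\delta_{ab}\sqrt{z_j/z_i}\,\kappa_{ij}$, expanded as in \eqref{eq:kappa}. The scalar term $\tr g(z_i)$ supplies the self-contraction, with $\kappa_{ii}=1$. The square roots cancel around each cycle, and we obtain
\[\sum_{\sigma\in S_r}\sgn(\sigma)\prod_{i=1}^r\kappa_{i,\sigma(i)}\sum_{b:\{1,\dots,r\}\to\{1,2\}}\ \prod_{i=1}^rg(z_i)_{b(\sigma(i)),\,b(i)} .\]

The inner sum is a product of traces, one for each cycle of $\sigma$. We may therefore replace $g$ by $g_\circ$. Encode $b$ by the set $M=\{i:b(\sigma(i))=2\}$. The term for $b$ vanishes unless $M\cap\sigma M=\emptyset$, and then it equals $\prod_{i\notin M\cup\sigma M}t(z_i)$. The coefficient of $t_{\nu_1}t_{\nu_2}\cdots$ in this product is $\theta^{r-2|M|-\#\nu}m_\nu(z_i:i\notin M\cup\sigma M)$. This gives \eqref{eq:Psi}.

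Finally, evaluate the trace $\xi^{\#\nu}\phi_\nu\circ F$ on $T_{w_{\lambda,\mu}}$, using \eqref{eq:frob}. The value is $0$ if $\lambda\ne\emptyset$, because $\phi_\nu\circ q_d=0$ for $d>0$. It is $e_{\nu\mu}$ if $\lambda=\emptyset$. By Theorem \ref{thm:GR} this trace is $\eta^-_\nu$.
\end{proof}

\section{Coefficients of class elements in norms}\label{sec:main}

We can now treat the three remaining infinite families. For a reducible group the transition matrix is the tensor product of the matrices of the factors.

\subsection{Type $B$}
For partitions with $|\alpha|+|\nu|=n$, put
\[\beta_{\alpha,\nu}=\N_{B_n,B_{|\nu|}\times S_\alpha}(\eta^-_\nu\eta_\alpha).\]
Replacing $\eta^-_\nu$ by $\Gamma_{\emptyset,\nu}$ gives the norm $b_{\alpha,\nu}$ of Section \ref{sec:bases}. So the $\beta_{\alpha,\nu}$ also form a basis over $R[1/|B_n|]$, by Theorem \ref{thm:basis} and Lemma \ref{lem:tri}.

\begin{thm}\label{thm:main}
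Let $l=\#\lambda$ and $r=\#\mu$. The coefficient of $\Gamma_{\lambda,\mu}$ in $\beta_{\alpha,\nu}$ is
\begin{align}
&\xi^{\#\alpha+\#\nu-l-r}\,[x^\lambda z^\mu]\ \Psi_\nu(z_1,\dots,z_r)\prod_{j}\bigl(2p_{\alpha_j}(x_1,\dots,x_l)+p_{\alpha_j}(z_1,\dots,z_r)\bigr)\label{eq:main}\\
&\quad=\xi^{\#\alpha+\#\nu-l-r}\sum_{\substack{\gamma\in\mathbb N^r\\ |\gamma|=|\alpha|-|\lambda|}}(1_{S_\lambda\times B_\gamma})^{B_{|\alpha|}}(w_\alpha)\;[z^{\mu-\gamma}]\,\Psi_\nu(z_1,\dots,z_r).\notag
\end{align}
\end{thm}
\begin{proof}
Use transitivity of the norm, and apply Lemma \ref{lem:char}(3) once for each part of $\alpha$. By Proposition \ref{prop:phi}, $\beta_{\alpha,\nu}$ is the trace $\xi^{\#\nu}\phi_\nu\circ\prod_j\tilde I_{\alpha_j}\circ F$. By \eqref{eq:frob}, the required coefficient is therefore
\[\xi^{\#\nu-l-r}\,[x^\lambda z^\mu]\ \phi_\nu\Bigl(\prod_j\tilde I_{\alpha_j}\;q(x_1)\cdots q(x_l)A(z_1)\cdots A(z_r)\vac\Bigr).\]
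Move each $\tilde I_k$ to the right, where it kills $\vac$. By \eqref{eq:comm}, this replaces it by the factor $\xi\bigl(2p_k(x)+p_k(z)\bigr)$. Since $\phi_\nu\circ q(x)=\phi_\nu$, what remains is $\Psi_\nu(z_1,\dots,z_r)$. This proves the first formula.

A coset of $S_\lambda\times B_\gamma$ in $B_{|\alpha|}$ distributes $\{1,\dots,|\alpha|\}$ among blocks of sizes $\lambda_i$ and $\gamma_i$, and gives a sign to each letter in a $\lambda$-block. It is fixed by $w_\alpha$ exactly when block and sign are constant on each cycle. So the number of fixed cosets is $[x^\lambda z^\gamma]\prod_j(2p_{\alpha_j}(x)+p_{\alpha_j}(z))$, which gives the second formula.
\end{proof}

\begin{cor}\label{cor:canonical}
The coefficient of $\Gamma_{\lambda,\mu}$ in $b_{\alpha,\nu}$ is given by \eqref{eq:main}, with $\xi^{\#\nu}\Psi_\nu$ replaced by
\[\sum_{k\ge0}\ \sum_{\nu=\nu^0\triangleright\nu^1\triangleright\dots\triangleright\nu^k}(-1)^k\,e_{\nu^0\nu^1}\cdots e_{\nu^{k-1}\nu^k}\;\xi^{\#\nu^k}\Psi_{\nu^k}.\]
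\end{cor}
\begin{proof}
Invert the unitriangular matrix $(e_{\nu\mu})$ by the geometric series.
\end{proof}

\begin{rem}
The product in \eqref{eq:main} is $p_\alpha(x,x,z)$, with the alphabet $x$ taken twice. By \eqref{eq:FJ} and linearity, the same formula with $m_\alpha(x,x,z)$ in its place gives the norm of $\eta^-_\nu\Gamma_\alpha$ from $B_{|\nu|}\times S_{|\alpha|}$. This is the type $B$ counterpart of the multiplication rule in \cite{WW15}.
\end{rem}

\subsection{Type $D$}

\begin{thm}\label{thm:D}
Let $C$ be a class of $D_n$ with cycle type $(\alpha,\nu)$, and let $E$ be a class with cycle type $(\lambda,\mu)$. Let $c$ be the coefficient of $\Gamma_{\lambda,\mu}$ in the type $B$ norm $b_{\alpha,\nu}$, evaluated at $\theta=0$. If $E$ is not split, then the coefficient of $\Gamma_E$ in $b_C$ is
\[c\quad\text{if $\nu\ne\emptyset$},\qquad c/2\quad\text{if $\nu=\emptyset$}.\]
If $E$ is split, it is of Coxeter type, and the coefficient is given by Theorem \ref{thm:cox}(1).
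\end{thm}
\begin{proof}
Put $\theta=0$, and let $E$ be non-split. Suppose first that $\nu\neq\emptyset$, and let $k=|\nu|$. The algebra $\HH(B_k)$ is graded by the parity of the number of factors $T_0$, with even part $\HH(D_k)$. The odd part of $\Gamma_{\emptyset,\nu}$ is central and vanishes on all minimal elements, because $\#\nu$ is even. So it is zero. By Theorem \ref{thm:GR} and \S\ref{sub:BD}, $\Gamma_{\emptyset,\nu}$ is therefore the class element of $D_k$ with the same label.

Let $d$ run through the shortest coset representatives of $B_k\times S_\alpha$ in $B_n$. Exactly one of $d$ and $s_0d$ lies in $D_n$. These elements are the shortest representatives for $D_k\times S_\alpha$, since length in $D_n$ counts the letters other than $s_0$. As $T_0$ commutes with $\Gamma_{\emptyset,\nu}\eta_\alpha$ and $T_0^2=1$, the elements $d$ and $s_0d$ give the same term of the norm. Hence $b_C=b_{\alpha,\nu}$, and pairing with $T_{w_{\lambda,\mu}}$ gives $c$.

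Now suppose $\nu=\emptyset$, and put $b=\N_{D_n,S_\alpha}(\eta_\alpha)$. Then $b_C$ is $b$ or $T_0bT_0$. The shortest representatives for $S_\alpha$ in $B_n$ are the $d$ and $ds_0$, where $d$ runs through those in $D_n$. So $b_{\alpha,\emptyset}=b+T_0bT_0$. Conjugation by $s_0$ preserves $E$ and the length function of $D_n$, so the two summands have the same coefficient at $T_{w_E}$.
\end{proof}

\subsection{Dihedral groups}
Let $W=\langle s,t\rangle$ have order $2m$. Its cuspidal classes $E_j$ have minimal elements $(st)^j$, for $1\le j\le m/2$, and $b_{E_j}=\Gamma_{E_j}$. The other classes are of Coxeter type. Write $\xi_s=v_s-v_s^{-1}$, and introduce the Fibonacci and Lucas polynomials
\[f_j(\xi_s)=\frac{v_s^j-(-v_s)^{-j}}{v_s+v_s^{-1}},\qquad g_j(\xi_s)=v_s^j+(-v_s)^{-j}.\]

\begin{thm}\label{thm:dihedral}
The coefficient of $\Gamma_{E_j}$ in $\N_{W,\langle s\rangle}(T_s)$ is $f_j(\xi_s)g_j(\xi_t)$. Its coefficient in $\N_{W,1}(1)$ is $g_j(\xi_s)g_j(\xi_t)-2-2(-1)^j$.
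\end{thm}
\begin{proof}
The two-dimensional characters take the values $2\cos(2\pi jk/m)$ on $(T_sT_t)^j$, for $1\le k<m/2$ \cite[\S8.3]{GP00}. The linear characters send $T_s$ to $v_s$ or $-v_s^{-1}$, and similarly for $T_t$. The two choices are independent when $m$ is even and agree when $m$ is odd.

As a trace on $\HH_{\{s\}}$, the element $T_s$ is the difference of the two linear characters, divided by $v_s+v_s^{-1}$. On inducing it, the two-dimensional characters cancel. The linear ones give $f_j(\xi_s)g_j(\xi_t)$, for either parity of $m$.

The norm of $1$ is the regular character. For even $m$, the linear characters contribute $g_j(\xi_s)g_j(\xi_t)$ and the others contribute $-2-2(-1)^j$. For odd $m$, the contributions are $g_j(\xi_s)^2-2(-1)^j$ and $-2$.
\end{proof}

\begin{rem}
For $H_3$, $H_4$, $F_4$, $E_6$, $E_7$ and $E_8$, Theorem \ref{thm:cox} leaves finitely many coefficients undetermined. For these we have only a quotient of determinants, valid for any $W$. Let $y_1,\dots,y_p$ be minimal representatives of the classes of $W_J$, with class elements $\Gamma_1,\dots,\Gamma_p$. Expanding the central element $\N_{W_J,1}(T_{y_i})$ in this basis and using transitivity gives
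\[\sum_{k=1}^p\Bigl(\sum_{x\in W_J}\langle T_{y_i}T_x,T_xT_{y_k}\rangle\Bigr)\langle\N_{W,W_J}(\Gamma_k),T_{w_E}\rangle=\sum_{x\in W}\langle T_{y_i}T_x,T_xT_{w_E}\rangle .\]
When all $\xi_s=0$, the matrix of this system is diagonal, with the centralizer orders as entries. So Cramer's rule applies.
\end{rem}

\section{Examples}\label{sec:examples}

We work out the cuspidal elements of $B_2$ and $B_3$, and the columns for $B_3$ that are not covered by Theorem \ref{thm:cox}.

\subsection{Expansions of the cuspidal elements}
For $r=2$ put $\omega=-\kappa_{12}\kappa_{21}=\xi^2\bigl(z_2/z_1+(\xi^2+2)(z_2/z_1)^2+\cdots\bigr)$. Then
\[\Psi_\emptyset=\theta^2+(\theta^2+2)\omega,\qquad\Psi_{(k)}=\theta(z_1^k+z_2^k)(1+\omega),\qquad\Psi_{(1,1)}=z_1z_2(1+\omega).\]
Writing $\Gamma_\mu$ for $\Gamma_{\emptyset,\mu}$, we always have $\eta^-_{(1^k)}=\Gamma_{(1^k)}$. The other elements for $k\le 3$ are
\begin{align*}
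\eta^-_{(2)}&=\Gamma_{(2)}+\theta\xi\,\Gamma_{(1^2)},\\
\eta^-_{(2,1)}&=\Gamma_{(2,1)}+\theta\xi(\xi^2+3)\Gamma_{(1^3)},\\
\eta^-_{(3)}&=\Gamma_{(3)}+\theta\xi\,\Gamma_{(2,1)}+(\theta^2+1)\xi^2(\xi^2+3)\Gamma_{(1^3)}.
\end{align*}

\subsection{A coefficient table for $B_3$}
The entry in row $\alpha,\nu$ and column $\lambda,\mu$ is the coefficient of $\Gamma_{\lambda,\mu}$ in $\beta_{\alpha,\nu}$.
{\footnotesize
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{|c||c|c|c|}
\hline
 &(1),(1^2)&\emptyset,(2,1)&\emptyset,(1^3)\\ \hline\hline
(1^3),\emptyset&6(\theta^2\xi^2+2\theta^2+2\xi^2)&\theta^2(\xi^3+3\xi)+2\xi^3&\theta^3(\xi^6+6\xi^4+9\xi^2+6)+3\theta(\xi^6+6\xi^4+6\xi^2)\\
(2,1),\emptyset&2\xi(\theta^2+2)&\theta^2(\xi^2+1)+2\xi^2&\theta^3(\xi^5+4\xi^3+3\xi)+3\theta(\xi^5+4\xi^3+2\xi)\\
(3),\emptyset&0&\xi(\theta^2+2)&(\theta^3+3\theta)(\xi^4+3\xi^2)\\
(1^2),(1)&4\theta(\xi^2+2)&\theta(\xi^3+3\xi)&\theta^2(\xi^6+6\xi^4+9\xi^2+6)+\xi^6+6\xi^4+6\xi^2\\
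(2),(1)&0&\theta(\xi^2+1)&\theta^2(\xi^5+4\xi^3+3\xi)+\xi^5+4\xi^3+6\xi\\
(1),(2)&2\theta\xi&\theta(\xi^2+1)&\theta^2(\xi^5+4\xi^3+3\xi)+\xi^5+4\xi^3\\
(1),(1^2)&2&\xi&\theta(\xi^4+3\xi^2+3)\\ \hline
\end{array}
\]}%
In each of these rows $b_{\alpha,\nu}=\beta_{\alpha,\nu}$, except that $b_{(1),(2)}=\beta_{(1),(2)}-\theta\xi\,\beta_{(1),(1^2)}$. The entries for $b_{(1),(2)}$ are $0$, $\theta$ and $\theta^2\xi^3+\xi^5+4\xi^3$, which have non-negative coefficients as Theorem \ref{thm:basis} requires.

As a check, the top right entry should be the trace of $T_{w_0}=L_1L_2L_3$ in the regular representation. Summing over the irreducible characters gives
\[(Q^3-Q^{-3})(v^6+4+v^{-6})-9(Q-Q^{-1})(v^2+v^{-2}),\]
which agrees with the table. Applying Theorem \ref{thm:D} to the middle column gives $\xi^3,\xi^2,\xi,\xi$ in the rows with $\#\nu$ even. These are the coefficients of the Coxeter class of $D_3=S_4$ given by \eqref{eq:FJ}.

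\end{document}
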